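\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,enumitem}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem*{mainthm}{Theorem}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{const}[thm]{Construction}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}

\newcommand{\cA}{\mathcal A}
\newcommand{\cC}{\mathcal C}
\newcommand{\cE}{\mathcal E}
\newcommand{\cP}{\mathcal P}
\newcommand{\cT}{\mathcal T}
\newcommand{\op}{\mathrm{op}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\sset}{s\mathcal Set}
\newcommand{\msset}{ms\mathcal Set}
\newcommand{\Tsp}{\sset^{\Theta_2^{\op}}}
\newcommand{\ST}{\Sigma_{\Theta}}
\DeclareMathOperator{\Map}{Map}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Nat}{Nat}

\title[Comparing $2$-complicial sets and $\Theta_2$-spaces]
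{A short proof of the comparison between\\ $2$-complicial sets and $\Theta_2$-spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Bergner, Ozornova and Rovelli that the
Roberts--Street nerve induces a Quillen equivalence from complete Segal
$\Theta_2$-spaces to $2$-complicial sets. The proof builds the inverse from the
orientals and involves no third model of $(\infty,2)$-categories.
\end{abstract}

\maketitle

\section*{Introduction}

An $(\infty,2)$-category has objects, morphisms and $2$-morphisms, which compose
up to coherent homotopy. A model for this notion begins with a choice of test
shapes. Rezk's complete Segal $\Theta_2$-spaces \cite{RezkTheta} use globular
pasting diagrams, and express composition by Segal conditions. Verity's
$2$-complicial sets \cite{Verity,ORmodel} use simplices, thought of as Street's
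orientals, and express composition by horn fillers.

Bergner, Ozornova and Rovelli \cite{BOR} proved that sending a pasting diagram to
its Roberts--Street nerve induces a Quillen equivalence between the two models.
Their argument has three substantial inputs: the suspension and wedge theorems of
\cite{ORpushouts}, the unicity theorem of Barwick and Schommer-Pries \cite{BSP},
and a chain of eight Quillen equivalences, drawn among other sources from
\cite{BR,Goodwillie,GHL}, along which the cells have to be traced. The behaviour
of nerves along this chain was studied further in \cite{MOR}. The adjunction was
extended to all dimensions in \cite{ORadjunction}, and Loubaton \cite{Loubaton}
showed that it is always an equivalence, by an extensive analysis of Gray
cylinders and cones.

Our aim is to prove the theorem of \cite{BOR} directly.

\begin{mainthm}
The Roberts--Street nerve induces a Quillen equivalence
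\[L\colon\Tsp_{p,(\infty,2)}\rightleftarrows\msset_{(\infty,2)}\colon R\]
between the projective model structure for complete Segal $\Theta_2$-spaces and
the model structure for $2$-complicial sets.
\end{mainthm}

Besides standard $(\infty,1)$-category theory, we quote only foundational facts
about each model separately, all stated in Section~\ref{sec:models}. In
particular, we do not assume that the two models are equivalent. The proof has
three ingredients.

\begin{enumerate}[label=(\roman*),leftmargin=*]
\item By inserting one vertex at a time, we show that the nerve of a wedge of
orientals is equivalent to a wedge of simplices, and that the nerve commutes with
the suspension of posets. This makes $L$ a left Quillen functor.
\item The cells generate all $2$-complicial sets under colimits. Since every
simplex is an iterated cone, this reduces to a computation in two tetrahedra.
\item Mapping the orientals into a complete Segal $\Theta_2$-space produces a
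complicial object. This gives a functor in the other direction, and (i) and (ii)
formally imply that it is inverse to $L$.
\end{enumerate}

Several of the ideas have precedents. The construction of $L$, and the way we
deduce the completeness conditions, follow \cite{BOR}. The first statement in (i)
is a $2$-truncated analogue, for wedges, of a theorem of Maehara \cite{Maehara};
see also \cite{GOR}. The second is the poset case of \cite[Thm~2.9]{ORpushouts},
up to reversing simplices, and uses the matrices of \cite{ORDuskin}. We prove both
from scratch, by pairing simplices as in \cite{Moss,Maehara}. Pasting diagrams
were exhibited as retracts of cubes by Campion \cite{Campion}, and as retracts of
orientals by Gepner and Heine \cite{GH}. Returning through the orientals, and
testing on cells, is also the strategy of \cite{Loubaton}. The open box in the
proof of (iii) comes from Lurie's treatment of coherent nerves
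\cite{HTT,Goodwillie}, and the filtration preceding it is modelled on the
necklaces of \cite{DS}. Our contribution lies in the two insertion rules, the cone
argument for (ii), and the way the pieces are assembled. The argument is specific
to dimension $2$.

The paper is organized as follows. Section~\ref{sec:models} sets up the two
models. Section~\ref{sec:comparison} deduces the theorem from four propositions.
Those making up (i) and (ii) are proved in Section~\ref{sec:nerves}, and (iii) is
proved in Section~\ref{sec:oriental}.

\section{Models of $(\infty,2)$-categories}\label{sec:models}

We write $\cP(\cA)$ for the $\infty$-category of presheaves of spaces on a small
category $\cA$. Presheaves of sets are regarded as objects of $\cP(\cA)$; their
pushouts along monomorphisms remain pushouts there.

\begin{rmk}\label{kan}
Let $\cE$ be a reflective localization of $\cP(\cA)$, and $y\colon\cA\to\cE$ the
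localized Yoneda functor. A colimit-preserving functor $H$ out of $\cE$ is the
left Kan extension of $Hy$ along $y$ \cite[\S5.1.5, \S5.2.7]{HTT}. That is,
$\Nat(H,H')\simeq\Nat(Hy,H'y)$ for every functor $H'$ parallel to $H$.
\end{rmk}

\subsection{Strict $2$-categories}

In all our $2$-categories the hom-categories are posets, whiskering is injective,
and only identity $1$-morphisms are invertible. We write $fg$ for $f$ followed by
$g$.

For posets $P_1,\dots,P_r$, the $2$-category $[r|P_1,\dots,P_r]$ has objects
$0,\dots,r$, and its hom-poset from $a$ to $b$ is $P_{a+1}\times\dots\times P_b$
if $a\le b$ and empty otherwise. When $P_i=[k_i]$ we write $[r|k_1,\dots,k_r]$.
These objects span the full subcategory $\Theta_2$ of $2$-categories. It contains
$[r]=[r|0,\dots,0]$ and the \emph{cells} $C_0=[0]$, $C_1=[1|0]$ and $C_2=[1|1]$.

The \emph{oriental} $O[n]$ has objects $0,\dots,n$. Its $1$-morphisms $a\to b$ are
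the subsets of $[n]$ with minimum $a$ and maximum $b$, ordered by inclusion and
composed by union. The symbol $\vee$ means gluing a last object or vertex to a
first one. Thus $O[n_1]\vee\dots\vee O[n_r]$ is the sub-$2$-category of
$O[n_1+\dots+n_r]$ of those $f\colon a\to b$ that contain every \emph{joint}
$n_1+\dots+n_i$ between $a$ and $b$.

\begin{lem}\label{retract}
The $2$-category $[r|k_1,\dots,k_r]$ is a retract of
$O[k_1+1]\vee\dots\vee O[k_r+1]$, compatibly with the wedge summands. In
particular, each cell is a retract of an oriental.
\end{lem}

\begin{proof}
Embed $[1|k]$ in $O[k+1]$ by sending $t\in[k]$ to $\{0,1,\dots,t,k+1\}$. A
retraction collapses the objects $0,\dots,k$ to $0$ and sends $f\colon a\to k+1$,
for $a\le k$, to $\max(f\setminus\{k+1\})$. Both maps preserve the first and last
objects, so we may take wedges.
\end{proof}

\subsection{Complete Segal $\Theta_2$-spaces}

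For a $2$-category $A$, let $\nu A$ be the presheaf $\Hom(-,A)$ on $\Theta_2$. The
functor $\nu$ is fully faithful \cite{Berger}. A simplicial set $B$ determines a
presheaf $\iota B$ and a bipointed presheaf $\ST B$ on $\Theta_2$, by extending
$\iota\Delta[k]=\nu[k]$ and $\ST\Delta[k]=\nu[1|k]$ under colimits. If $B$ is the
nerve of a poset $P$, then $\ST B=\nu[1|P]$. Let $E$ be the simplicial set
obtained from $\Delta[3]$ by collapsing each of the edges $02$ and $13$ to a point.

\begin{defn}[\cite{RezkTheta}, in the form used in \cite{BOR}]\label{theta}
The model category $\Tsp_{p,(\infty,2)}$ is the left Bousfield localization of the
projective model structure at the following maps:
\begin{enumerate}[leftmargin=*]
\item the \emph{horizontal Segal maps}
$\nu[1|k_1]\vee\dots\vee\nu[1|k_r]\to\nu[r|k_1,\dots,k_r]$;
\item the \emph{horizontal completeness map} $\iota\Delta[0]\to\iota E$;
\item the \emph{vertical Segal and completeness maps}, obtained by applying $\ST$
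to the spine inclusions of the simplices and to $\Delta[0]\to E$.
\end{enumerate}
Its underlying $\infty$-category is the full subcategory
$\cT\subset\cP(\Theta_2)$ of local objects. A \emph{local equivalence} is a map
inverted by the localization $\cP(\Theta_2)\to\cT$.
\end{defn}

By the Segal conditions, the $\nu C_j$ generate $\cT$ under colimits. The nerves
$\nu A$ of our $2$-categories lie in $\cT$.

\begin{rmk}\label{homs}
We unwind the definition for $Y\in\cT$; see \cite{RezkTheta}. The simplicial space
$Y[\bullet]$ and the fibers $Y(a,b)$ of $Y[1|\bullet]\to Y[0]\times Y[0]$ are
complete Segal spaces, and we regard them as $\infty$-categories \cite{JT}. The
fiber of $\Map(\ST B,Y)$ over $(a,b)$ is $\Map(B,Y(a,b))$. The degeneracy maps
$Y(C_0)\to Y(C_1)$ and $Y(C_1)\to Y(C_2)$ are the inclusions of the components of
invertible $1$- and $2$-morphisms. The horizontal Segal condition gives
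composition functors $Y(a,b)\times Y(b,c)\to Y(a,c)$, associative and unital up to
homotopy. Hence whiskering with an invertible $1$-morphism is an equivalence.
\end{rmk}

\subsection{Complicial sets}

An object of $\msset$ is a simplicial set with a set of \emph{marked} simplices of
positive dimension, including the degenerate ones. A simplicial set $K$ is given
the minimal marking, and $K^\sharp$ denotes the maximal one. In $\Delta[m]_t$ the
top simplex is marked as well. A simplex $\alpha\star\beta$ of a join is marked if
$\alpha$ or $\beta$ is.

In $\Delta^k[m]$ we mark the simplices containing $\{k-1,k,k+1\}\cap[m]$, and the
horn $\Lambda^k[m]$ has the induced marking. Marking also the faces $d_{k\pm1}$,
where they exist, gives $\Delta^k[m]'$, and then marking $d_k$ gives
$\Delta^k[m]''$. In $\Delta[3]_{\mathrm{eq}}$ we mark the edges $02$ and $13$ and
all simplices of dimension at least $2$.

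\begin{defn}[{\cite[Def.~1.19]{ORmodel}}]
The \emph{elementary anodyne extensions} are:
\begin{enumerate}[leftmargin=*]
\item the \emph{horn} extensions $\Lambda^k[m]\to\Delta^k[m]$, for $m\ge1$ and
$0\le k\le m$;
\item the \emph{thinness} extensions $\Delta^k[m]'\to\Delta^k[m]''$, for $m\ge2$
and $0\le k\le m$;
\item the \emph{triviality} extensions $\Delta[m]\to\Delta[m]_t$, for $m\ge3$;
\item the \emph{saturation} extensions
$\Delta[l]\star\Delta[3]_{\mathrm{eq}}\to\Delta[l]\star\Delta[3]^\sharp$, for
$l\ge-1$.
\end{enumerate}
\end{defn}

Let $t\Delta\subset\msset$ be the full subcategory on the $\Delta[m]$ and the
$\Delta[m]_t$. Every marked simplicial set defines a presheaf on $t\Delta$. Let
$\cC\subset\cP(t\Delta)$ consist of the objects that are local with respect to the
elementary anodyne extensions.

\begin{thm}[\cite{Verity,ORmodel}]\label{complicial}
There is a cartesian model structure $\msset_{(\infty,2)}$ whose cofibrations are
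the monomorphisms and whose fibrant objects, the \emph{$2$-complicial sets}, are
the objects with the right lifting property against the elementary anodyne
extensions. Moreover:
\begin{enumerate}[label=(\alph*),leftmargin=*]
\item a left adjoint out of $\msset_{(\infty,2)}$ is left Quillen if and only if
it preserves cofibrations and sends the elementary anodyne extensions to weak
equivalences;
\item the composite $\msset\to\cP(t\Delta)\to\cC$ exhibits $\cC$ as the underlying
$\infty$-category of $\msset_{(\infty,2)}$.
\end{enumerate}
\end{thm}

The model structure is \cite[Thm~1.25]{ORmodel}, and (b) combines
\cite[Prop.~1.35, Thms~2.7 and~2.12]{ORmodel}. Part (a) is the usual criterion for
Cisinski--Olschok model structures; see \cite[Prop.~7.15]{JT} and
\cite[Lem.~1.8]{ORpushouts}.

\begin{lem}\label{cone}
The cone $\Delta[0]\star-$ is a left Quillen functor from $\msset_{(\infty,2)}$ to
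its category of pointed objects.
\end{lem}

\begin{proof}
It is a left adjoint, and it preserves cofibrations and saturation extensions. If
$K\to K'$ is a horn, thinness or triviality extension with indices $(k,m)$, then
$K'\cup(\Delta[0]\star K)\to\Delta[0]\star K'$ is a pushout of the extension of
the same kind with indices $(k+1,m+1)$. Now apply Theorem~\ref{complicial}(a).
\end{proof}

The \emph{suspension} $\Sigma K=(\Delta[0]\star K)\amalg_K\Delta[0]$ therefore
induces a colimit-preserving functor from $\cC$ to bipointed objects of $\cC$.

\begin{defn}
An $m$-simplex of the \emph{Roberts--Street nerve} $NA$ is a $2$-functor
$O[m]\to A$. For our $2$-categories, this is a family of objects $x_0,\dots,x_m$
and $1$-morphisms $f_{ij}\colon x_i\to x_j$, for $i\le j$, such that
\[f_{ii}=\id\qquad\text{and}\qquad f_{ik}\le f_{ij}f_{jk}.\]
The marked simplices are the degenerate edges, the triangles with
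$f_{02}=f_{01}f_{12}$, and all simplices of dimension at least $3$.
\end{defn}

A simplex of $NA$ is degenerate exactly when two consecutive vertices are
\emph{twins}, meaning that $f_{hi}=f_{h,i+1}$ for $h\le i$ and $f_{ij}=f_{i+1,j}$
for $j>i$. As a presheaf on $t\Delta$, the nerve is $NA=\Hom(c(-),A)$, for the
functor $c$ given by
\[c\Delta[m]=O[m],\quad c\Delta[1]_t=[0],\quad c\Delta[2]_t=[2],\quad
c\Delta[m]_t=O[m]\ \ (m\ge3).\]

\section{The comparison of the two models}\label{sec:comparison}

In this section we prove the main theorem, postponing the proofs of
Propositions~\ref{orientals}, \ref{suspension}, \ref{generation}
and~\ref{nerveiscomplicial}.

\subsection{The Quillen pair before localizing}

\begin{const}[\cite{BOR}]
Let $L\colon\Tsp\to\msset$ be the colimit-preserving functor determined by
$L(\nu\theta\times\Delta[l])=N\theta\times\Delta[l]^\sharp$, where on the left
$\Delta[l]$ is a constant simplicial presheaf. Let $R$ be its right adjoint.
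\end{const}

\begin{prop}
The functor $L$ is left Quillen for the projective model structure.
\end{prop}

\begin{proof}
The functor $(-)^\sharp$ is a left adjoint and preserves monomorphisms. It sends a
horn inclusion to a pushout of a horn extension, followed in dimension at least
$2$ by a pushout of a thinness extension. So it is left Quillen for the
Kan--Quillen model structure. The generating projective (acyclic) cofibrations are
the maps $\nu\theta\times i$, with $i$ a generating (acyclic) cofibration of
simplicial sets. Their images $N\theta\times i^\sharp$ are (acyclic) cofibrations
because $\msset_{(\infty,2)}$ is cartesian.
\end{proof}

The derived functor $L_\infty\colon\cP(\Theta_2)\to\cC$ preserves colimits and
sends $\nu\theta$ to $N\theta$.

\subsection{The Quillen pair after localizing}

We need to know the homotopy types of two families of nerves.

\begin{prop}\label{orientals}
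The canonical map
\[\Delta[n_1]\vee\dots\vee\Delta[n_r]\to N(O[n_1]\vee\dots\vee O[n_r])\]
is a weak equivalence in $\msset_{(\infty,2)}$. In particular, so is
$\Delta[n]\to NO[n]$.
\end{prop}

\begin{prop}\label{suspension}
There is a bipointed weak equivalence $\Sigma N(P^{\op})\to N[1|P]$, natural in
the poset $P$.
\end{prop}

\begin{thm}\label{pair}
The functor $L\colon\Tsp_{p,(\infty,2)}\to\msset_{(\infty,2)}$ is left Quillen.
\end{thm}

\begin{proof}
By \cite[Prop.~3.3.18]{Hirschhorn}, it suffices to show that $L_\infty$ inverts
the maps of Definition~\ref{theta}.

(1) By Lemma~\ref{retract}, the map $\bigvee_iN[1|k_i]\to N[r|k_1,\dots,k_r]$ is a
retract of
\[\textstyle\bigvee_iNO[k_i+1]\to N\big(\bigvee_iO[k_i+1]\big).\]
By Proposition~\ref{orientals}, both sides of the latter receive compatible weak
equivalences from $\bigvee_i\Delta[k_i+1]$.

(2) The object $L_\infty\iota E$ is the homotopy pushout that collapses the edges
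$02$ and $13$ of $N[3]$. Since $\Delta[1]_t\simeq\Delta[0]$, we may mark these
edges instead. Hence
$L_\infty\iota E\simeq\Delta[3]_{\mathrm{eq}}\simeq\Delta[3]^\sharp\simeq\Delta[0]$.

(3) We have $L_\infty\ST B\simeq\Sigma L_\infty\iota(B^{\op})$, naturally in the
simplicial set $B$. Indeed, both sides preserve homotopy colimits as functors to
bipointed objects, and they agree on $\Delta$ by Proposition~\ref{suspension}.
Spine inclusions and $E$ are isomorphic to their opposites, so (3) follows from
(1) and (2).
\end{proof}

From now on $L_\infty$ denotes the induced colimit-preserving functor $\cT\to\cC$.

\subsection{The Quillen equivalence}

The remaining ingredients are the following.

\begin{prop}\label{generation}
The objects $NC_0$, $NC_1$ and $NC_2$ generate $\cC$ under colimits.
\end{prop}

\begin{prop}\label{nerveiscomplicial}
For every $Y\in\cT$, the presheaf $GY=\Map(\nu c(-),Y)$ on $t\Delta$ lies in $\cC$.
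\end{prop}

The resulting functor $G\colon\cT\to\cC$ has a left adjoint $F$, with
$Ft\simeq\nu c(t)$ for $t\in t\Delta$. Since $\nu$ is fully faithful, we have
$G\nu A\simeq NA$ naturally in $A$. Let $\eta$ and $\varepsilon$ be the unit and
counit of $F\dashv G$.

\begin{thm}\label{main}
The functor $L_\infty\colon\cT\to\cC$ is an equivalence, with inverse $F$. Hence
\[L\colon\Tsp_{p,(\infty,2)}\rightleftarrows\msset_{(\infty,2)}\colon R\]
is a Quillen equivalence.
\end{thm}

\begin{proof}
The unit at $t\in t\Delta$ is the canonical map $t\to Nc(t)$, and it is an
equivalence. For $\Delta[m]$, and hence for $\Delta[m]_t$ with $m\ge3$, this is
Proposition~\ref{orientals}. The remaining cases are $\Delta[1]_t\to\Delta[0]$ and
the isomorphism $\Delta[2]_t\cong N[2]$. By a triangle identity, $\varepsilon$ is
invertible at $\nu O[m]\simeq F\Delta[m]$. By Lemma~\ref{retract}, it is then
invertible at each $\nu C_j$.

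The functors $L_\infty$ and $G$ both restrict to $N$ on $\Theta_2$. So
Remark~\ref{kan} provides a transformation $\lambda\colon L_\infty\to G$ that is
invertible at each $\nu\theta$. The composite
\[FL_\infty\xrightarrow{F\lambda}FG\xrightarrow{\varepsilon}\id_{\cT}\]
is a map between colimit-preserving functors and is invertible at the generators
$\nu C_j$. It is therefore invertible.

Next, $L_\infty F$ preserves colimits and $\eta$ is invertible on $t\Delta$. By
Remark~\ref{kan}, composition with $\eta$ is an equivalence
$\Nat(L_\infty F,\id_{\cC})\simeq\Nat(L_\infty F,GF)$. So there is a transformation
\[\gamma\colon L_\infty F\to\id_{\cC}\qquad\text{with}\qquad
\eta\circ\gamma\simeq\lambda F.\]
Take $X=NC_j\simeq G\nu C_j$. Since $\varepsilon$ is invertible at $\nu C_j$, the
map $\eta_X$ is invertible and $FX\simeq\nu C_j$. Thus $\lambda_{FX}$ is
invertible, and so is $\gamma_X$. By Proposition~\ref{generation}, $\gamma$ is
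invertible.

Finally, a Quillen pair whose derived functor is an equivalence is a Quillen
equivalence.
\end{proof}

\section{Recognizing nerves and cells in $2$-complicial sets}\label{sec:nerves}

Here we prove Propositions~\ref{orientals}, \ref{suspension} and~\ref{generation}.

\subsection{Inserting a vertex}

\begin{lem}\label{insertion}
Let $X\subset NA$ be a simplicial subset with the induced marking. Suppose that
each simplex $\sigma\notin X$ is assigned a weight in a well-ordered set, and a
simplex $\sigma^+$ with an inner vertex $v$ such that $d_v\sigma^+=\sigma$. Call
the simplices of the form $\sigma^+$ \emph{split}, and assume the following.
\begin{enumerate}[label=(\alph*),leftmargin=*]
\item The assignment $\sigma\mapsto\sigma^+$ is injective, and $\sigma^+$ is
degenerate if and only if $\sigma$ is degenerate or split.
\item The triangle of $\sigma^+$ spanned by $v$ and its two neighbours is marked.
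\item For $j\ne v$, the face $d_j\sigma^+$ lies in $X$, or is split, or has
smaller weight than $\sigma$.
\end{enumerate}
Then $X\to NA$ is a transfinite composite of pushouts of horn, thinness and
triviality extensions.
\end{lem}

\begin{proof}
By (a), the non-degenerate simplices outside $X$ are partitioned into pairs
$(\sigma,\sigma^+)$ with $\sigma$ not split. We adjoin the pairs one at a time,
with their markings, ordered first by the dimension and then by the weight of
$\sigma$.

When we reach $(\sigma,\sigma^+)$, each face $d_j\sigma^+$ with $j\ne v$ is already
present. Indeed, if it is outside $X$ and is degenerate or split, then it comes
from a pair of lower dimension, and otherwise (c) applies. By (b), and because all
simplices of dimension at least $3$ are marked, $\sigma^+$ is a map
$\Delta^v[m]\to NA$. So the pair is adjoined by a pushout of a horn extension.

It remains to mark $\sigma$ if it is marked in $NA$. This does not occur in
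dimension $1$, and in dimension at least $3$ it is a triviality extension. Suppose
that $\sigma$ is a marked triangle and $v=1$; the case $v=2$ is symmetric. In
$\sigma^+$ we have
\[f_{03}\le f_{01}f_{13}\le f_{01}f_{12}f_{23}=f_{02}f_{23}=f_{03}.\]
Equality holds throughout, and whiskering is injective, so the faces $013$ and
$123$ are marked. A thinness extension now marks $\sigma$.
\end{proof}

\subsection{Recognizing the nerves of orientals}

\begin{proof}[Proof of Proposition~\ref{orientals}]
Let $A=O[n_1]\vee\dots\vee O[n_r]\subset O[n]$. An \emph{interior point} of a
simplex of $NA$ is an element of some $f_{ij}\setminus\{x_i,x_j\}$. Let $X$ consist
of the simplices without interior points. This is
$\Delta[n_1]\vee\dots\vee\Delta[n_r]$ with all simplices of dimension at least $3$
marked. By the triviality extensions, it suffices to apply Lemma~\ref{insertion}
to $X$.

Given $\sigma\notin X$, let $s$ be its least interior point, and let $l$ be the
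last index with $x_l<s$. The weight of $\sigma$ is $(n-s,l)$, ordered
lexicographically. Put $\rho f=\{s\}\cup(f\cap[s,n])$. We define $\sigma^+$ by
inserting a vertex $v$ just after $l$, with
\[x_v=s,\qquad f_{iv}=\{x_i,s\}\ \ (i\le l),\qquad f_{vj}=\rho f_{lj}\ \ (j>l).\]

We first check that this is a simplex of $NA$. By the minimality of $s$,
\begin{equation}\label{minimal}
f_{ij}\cap[0,s)=\{x_i\}\qquad\text{for }i\le l<j.\tag{$*$}
\end{equation}
In particular no joint lies strictly between $x_i$ and $s$, so $f_{iv}$ is in $A$.
Clearly $f_{vj}$ is in $A$ too. There are three kinds of new inequality, for
$h\le i\le l<j\le k$. The inclusion $f_{hv}\subset f_{hi}\cup f_{iv}$ is clear. The
inclusion $f_{ij}\subset f_{iv}\cup f_{vj}$ follows from \eqref{minimal} and
$f_{ij}\subset f_{il}\cup f_{lj}$. The inclusion $f_{vk}\subset f_{vj}\cup f_{jk}$
follows from $f_{lk}\subset f_{lj}\cup f_{jk}$.

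(a) The simplex $\sigma^+$ has the same $s$ and $l$ as $\sigma$, so it determines
$v$ and $\sigma$. In view of \eqref{minimal}, a simplex outside $X$ is split
exactly when
\[x_{l+1}=s\qquad\text{and}\qquad f_{l+1,j}=\rho f_{lj}\ \text{ for all }j>l,\]
for it is then recovered from its face $d_{l+1}$, which has the same $s$ and $l$.
Thus $v$ and its successor are twins in $\sigma^+$ if and only if $\sigma$ is
split. The vertex $l$ is not a twin of its successor in either simplex. By the
formulas above, any other two consecutive vertices are twins in $\sigma^+$ if and
only if they are twins in $\sigma$.

(b) We claim that $s\in f_{l,l+1}$. This is clear if $x_{l+1}=s$. If $x_{l+1}>s$,
choose $i\le l<j$ with $s\in f_{ij}$, and use
$f_{ij}\subset f_{il}\cup f_{l,l+1}\cup f_{l+1,j}$. Together with \eqref{minimal},
the claim gives $f_{l,l+1}=f_{lv}\cup f_{v,l+1}$.

(c) Delete a vertex other than $v$ from $\sigma^+$. If $s$ ceases to be an interior
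point, the face lies in $X$ or has smaller weight. Otherwise, deleting a vertex
before $v$ lowers $l$, and deleting a vertex after $v$ leaves a split simplex.
\end{proof}

\subsection{Recognizing the nerves of suspensions}

\begin{proof}[Proof of Proposition~\ref{suspension}]
A simplex of $N[1|P]$ that is not constant at an object has $x_i=0$ for $i\le p$
and $x_j=1$ for $j>p$, for some $p$. It amounts to a matrix $(f_{ij})_{i\le p<j}$
in $P$ that is weakly increasing in the row index $i$ and weakly decreasing in the
column index $j$. Twins are equal adjacent rows or columns. The two constant
simplices in each dimension, together with the matrices whose columns are all
constant, form a subobject $X$. With the induced marking, it is naturally
isomorphic to $\Sigma N(P^{\op})$. We apply Lemma~\ref{insertion} to $X$.

The weight of $\sigma\notin X$ is the number of rows plus the number of
non-constant columns. Let $j$ be the first non-constant column. We define
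$\sigma^+$ by inserting just before it a constant column $v$ with value $f_{pj}$.
The matrix remains monotone: $f_{pj}$ is the largest entry of column $j$, and each
earlier column $j'$ is constant with value $f_{pj'}\ge f_{pj}$.

(a) The column $v$ is the one preceding the first non-constant column of
$\sigma^+$, so $\sigma^+$ determines $\sigma$. A matrix outside $X$ is split
exactly when its first non-constant column $j$ is immediately preceded by a column
with constant value $f_{pj}$. Thus $v$ is a twin of its predecessor if and only if
$\sigma$ is split. The column $j$ is never a twin of its predecessor. Inserting a
constant column does not affect which other rows or columns are equal.

(b) If $j=p+1$, the triangle is marked because $f_{pv}=f_{pj}$. Otherwise it is
constant at the object $1$.

(c) Deleting a row or a non-constant column of $\sigma^+$ gives a simplex that lies
in $X$ or has smaller weight. Deleting a constant column other than $v$ leaves a
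split simplex.
\end{proof}

\begin{rmk}\label{globe}
For $P=[1]$, we have shown that $NC_2$ is obtained from $\Delta[2]$, with the edge
$12$ collapsed, by horn, thinness and triviality extensions. These three families,
and the object $NC_2$, are invariant under reversing the order of vertices. Hence
$NC_2$ is also weakly equivalent to the object $D$ obtained from $\Delta[2]$ by
collapsing the edge $01$.
\end{rmk}

\subsection{Generation by cells}

\begin{proof}[Proof of Proposition~\ref{generation}]
Let $\cC_0\subset\cC$ be the closure under colimits of $NC_0=\Delta[0]$,
$NC_1=\Delta[1]$ and $NC_2\simeq D$. It contains $\Delta[1]_t\simeq\Delta[0]$ and
$\Delta[2]_t\simeq\Delta[1]\vee\Delta[1]$.

We first show that $\Delta[2]\in\cC_0$. Let $Z$ be obtained from $\Delta[3]$ by
collapsing the face $012$ along the degeneracy that identifies $0$ with $1$, and
marking the face $123$ and the top simplex. The faces $013$, $123$ and $023$ of $Z$
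are copies of $D$, $\Delta[2]_t$ and $\Delta[2]$. In the diagram
\[D\amalg_{\Delta[1]}\Delta[2]_t=013\cup123\ \longrightarrow\ Z\
\longleftarrow\ 023\cup123\ \longleftarrow\ 023=\Delta[2],\]
the three maps are pushouts of the horn extensions for $\Lambda^1[3]$,
$\Lambda^2[3]$ and $\Lambda^1[2]$, respectively. Hence $\Delta[2]\in\cC_0$.

Next, $\Delta[0]\star D$ is obtained from $\Delta[3]$ by collapsing the face $012$
along the degeneracy that identifies $1$ with $2$. By triviality we may mark its
top simplex. The inclusion
\[D\amalg_{\Delta[1]}\Delta[2]=123\cup013\ \longrightarrow\ \Delta[0]\star D\]
is then a pushout of $\Lambda^1[3]\to\Delta^1[3]$. Hence
$\Delta[0]\star D\in\cC_0$.

We have shown that the cones on all three generators lie in $\cC_0$. By
Lemma~\ref{cone}, the cone on a colimit is a colimit of cones and the cone point.
So $\cC_0$ is closed under cones, and by induction it contains every $\Delta[m]$.
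It also contains $\Delta[m]_t\simeq\Delta[m]$ for $m\ge3$. Thus it contains
$t\Delta$, which generates $\cC$.
\end{proof}

\section{The oriental nerve of a $\Theta_2$-space}\label{sec:oriental}

It remains to prove Proposition~\ref{nerveiscomplicial}. We first describe the
inner horns of an oriental.

\subsection{Horns and open boxes}

Fix $0<k<m$. Let $\Phi\subset\nu O[m]$ be the union of the nerves of the faces
$O[m-1]\subset O[m]$ other than the $k$-th. Intersections of faces correspond to
intersections of their nerves, so an induction on faces identifies
$\Map(\Phi,Y)$ with the space of maps from the minimally marked horn to $GY$.

The poset $Q=O[m](0,m)$ is a cube of dimension $m-1$, and its faces are the
intervals $[J,V]=\{S: J\subset S\subset V\}$. We identify $Q$ and its faces with
their nerves. Let $H\subset Q$ be the open box formed by all facets except
$\{S:k\notin S\}$.

\begin{lem}\label{box}
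There are inclusions $\Phi\subset U\subset\nu O[m]$ such that the first is a local
equivalence and the second is a pushout of $\ST H\to\ST Q$. If $m=2$, then
$U\cong\nu[2]$.
\end{lem}

\begin{proof}
Call an element $\xi\colon\theta\to O[m]$ of $\nu O[m]$ \emph{long} if its image
contains the objects $0$ and $m$. Its \emph{type} is then the face $[J,V]$, where
$J$ and $V$ are the images of the least and greatest $1$-morphisms from the first
to the last object of $\theta$. All objects in the image of $\xi$ lie in $J$, and
each $1$-morphism $f\colon a\to b$ in the image satisfies
$J\cap[a,b]\subset f\subset V$.

For a union $B$ of faces of $Q$, let $U(B)\subset\nu O[m]$ be the subpresheaf of
elements that are either not long or have type contained in $B$. Then
$\Phi=U(B_0)$, where $B_0$ is the union of the facets $\{S:j\notin S\}$ for
$j\ne0,k,m$. We set $U=U(H)$; for $m=2$ this is $\nu[2]$.

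A face not contained in $H$ has $J=\{0,m\}$. So every element outside $U$ lies in
$\nu[1|Q]=\ST Q$, and $U\cap\ST Q=\ST H$. This gives the pushout.

We pass from $B_0$ to $H$ by adding faces in order of dimension. Suppose that we
add $[J,V]$ to a union $B$ that contains its proper faces. Write
$J=\{j_0<\dots<j_r\}$. The new face lies in a facet $\{S:j\in S\}$ with $0<j<m$, so
$r\ge2$. Let $Q_i$ be the poset of $1$-morphisms $j_{i-1}\to j_i$ contained in
$V$, and put
\[W=\nu[r|Q_1,\dots,Q_r]\subset\nu O[m].\]
By the first paragraph, $U(B\cup[J,V])=U(B)\cup W$. It therefore suffices to show
that $W\cap U(B)\to W$ is a local equivalence.

Let $\Gamma=\nu[1|Q_1]\vee\dots\vee\nu[1|Q_r]\subset W$. A \emph{block} is a
subpresheaf of $W$ that is empty or has the form $\nu[b-a|P_{a+1},\dots,P_b]$, on
the objects $j_a,\dots,j_b$, where each $P_i\subset Q_i$ is a possibly empty chain.
For a block $Z$, the inclusion $Z\cap\Gamma\to Z$ is a coproduct of horizontal
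Segal maps. Blocks are closed under intersection. By induction on the number of
blocks, using $Z\cup Z'=Z\amalg_{Z\cap Z'}Z'$, the map $Z\cap\Gamma\to Z$ is a
local equivalence for every finite union $Z$ of blocks.

Each element $\xi$ of $W$ lies in a smallest block, whose chains are the
projections to the $Q_i$ of the hom-posets of $\xi$. This block has the same
extreme objects as $\xi$, and the same least and greatest $1$-morphisms between
them. So it lies in $U(B)$ if $\xi$ does. Hence $W$ and $W\cap U(B)$ are finite
unions of blocks. Both contain $\Gamma$, because $r\ge2$ means that no element of
$\Gamma$ is long. We conclude by two-out-of-three.
\end{proof}

\subsection{The complicial conditions}

Fix $Y\in\cT$ and put $X=GY$. A simplex $\nu O[m]\to Y$ of $X$ has vertices $x_i$,
edges $f_{ij}$, and $2$-morphisms $\alpha_{ijk}\colon f_{ik}\to f_{ij}f_{jk}$. It
induces functors $O[m](a,b)\to Y(x_a,x_b)$ compatible with composition. These send
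an arrow $S\subset S\cup\{j\}$ to a whiskering of $\alpha_{ijk}$, where $i$ and $k$
are the neighbours of $j$ in $S$.

By Remark~\ref{homs}, the map $X(\Delta[1]_t)\to X(\Delta[1])$ is the inclusion of
the components where $f_{01}$ is invertible. By Lemma~\ref{box} for $m=2$, we have
$\nu O[2]=\nu[2]\amalg_{\nu C_1}\nu C_2$. So $X(\Delta[2]_t)\to X(\Delta[2])$ is a
base change of $Y(C_1)\to Y(C_2)$, and it is the inclusion of the components where
$\alpha_{012}$ is invertible. In higher dimensions the corresponding map is an
equivalence.

Consequently, for any marked simplicial set $K$, the space $\Map(K,X)$ is a union
of components of the space of maps from the underlying simplicial set. It consists
of the maps that send marked edges to invertible $1$-morphisms and marked triangles
to invertible $2$-morphisms.

\begin{proof}[Proof of Proposition~\ref{nerveiscomplicial}]
We show that $X$ is local with respect to each elementary anodyne extension. The
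functor $c$ inverts the triviality extensions and both maps
$\Delta[0]\to\Delta[1]_t$, so these need no argument.

\smallskip\noindent\emph{Inner horns.}
For $m=2$ the claim is the Segal condition for $Y[2]$. For $m\ge3$, we must show
that a map $\Phi\to Y$ with $\alpha_{k-1,k,k+1}$ invertible has a contractible space
of extensions to $\nu O[m]$. By Lemma~\ref{box}, it extends uniquely to $U$, and the
space in question is that of extensions of the resulting map $H\to Y(x_0,x_m)$ to
$Q$. The edge $e=([m]\setminus\{k\}\subset[m])$ of $H$ goes to a whiskering of
$\alpha_{k-1,k,k+1}$, and so to an invertible arrow.

Write $Q=Q'\times\Delta[1]$, with the last coordinate recording whether $k\in S$.
Then $H=\partial Q'\times\Delta[1]\cup Q'\times\{1\}$. We obtain $Q$ by attaching a
prism $\Delta[d]\times\Delta[1]$ along
$\partial\Delta[d]\times\Delta[1]\cup\Delta[d]\times\{1\}$ for each non-degenerate
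simplex of $Q'$ outside $\partial Q'$. Each such simplex ends at the top vertex of
$Q'$. The usual decomposition of the prism fills $d$ inner horns, and then a horn
$\Lambda^{d+1}[d+1]$ whose last edge is $e$. In an $\infty$-category, inner horns
and right horns with invertible last edge have contractible spaces of fillers, by
Joyal's lifting theorem; see \cite[Prop.~1.2.4.3, Rmk~3.1.3.4]{HTT}. This proves
the claim.

\smallskip\noindent\emph{Outer horns.}
By symmetry we treat $\Lambda^0[m]$, with $m\ge2$. Let $\mathcal W$ be the class of
maps in $\cP(t\Delta)$ with respect to which $X$ is local. The pushouts below are
along inclusions with the induced marking, so they are also pushouts of presheaves.

For $K\subset\Delta[m-2]$, the inclusion $\{1\}\star K\to\Delta[1]_t\star K$ is a
pushout of $\{1\}\to\Delta[1]_t$, followed by one pushout of
$\Lambda^1[d+2]\to\Delta^1[d+2]$ for each non-degenerate $d$-simplex of $K$. So it
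lies in $\mathcal W$. The inclusion $i_K\colon\{0\}\star K\to\Delta[1]_t\star K$
shares a retraction with it, and hence also lies in $\mathcal W$. Now in
\[\{0\}\star\Delta[m-2]\longrightarrow\Lambda^0[m]\longrightarrow
\Delta^0[m]=\Delta[1]_t\star\Delta[m-2],\]
the first map is a pushout of $i_{\partial\Delta[m-2]}$ and the composite is
$i_{\Delta[m-2]}$. So the second map lies in $\mathcal W$.

\smallskip\noindent\emph{Thinness.}
We only have to check that the newly marked face is invertible, and only $m=2,3$
matter. For $m=2$ this is two-out-of-three in the $\infty$-category $Y[\bullet]$.
For $m=3$, the square $O[3](0,3)\to Y(x_0,x_3)$ gives
\[(\alpha_{012}f_{23})\circ\alpha_{023}\simeq(f_{01}\alpha_{123})\circ\alpha_{013}.\]
Three of the four $2$-morphisms $\alpha$ are invertible by assumption, so the
fourth side of the square is invertible. This suffices for $k=1,2$. For $k=0$ the
edge $f_{01}$ is invertible, and for $k=3$ the edge $f_{23}$ is, so we can cancel
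the whiskering.

\smallskip\noindent\emph{Saturation.}
Consider a map $\Delta[l]\star\Delta[3]_{\mathrm{eq}}\to X$, and let $0,1,2,3$ be
the vertices of the second factor. All edges between them are invertible, by
two-out-of-six in $Y[\bullet]$. It remains to see that $\alpha_{aij}$ is invertible
for each vertex $a$ of $\Delta[l]$ and $0\le i<j\le3$. This is given for $ij=02$
and $ij=13$. Consider the image in $Y(x_a,x_3)$ of the chain
\[\{a,3\}\subset\{a,2,3\}\subset\{a,1,2,3\}\subset\{a,0,1,2,3\}.\]
The composite of the first two arrows is invertible, as we see by factoring it
through $\{a,1,3\}$. So is the composite of the last two, by factoring it through
$\{a,0,2,3\}$. By two-out-of-six, all three arrows are invertible. They are
whiskerings of $\alpha_{a23}$, $\alpha_{a12}$ and $\alpha_{a01}$ by invertible
edges, so these $2$-morphisms are invertible. Finally, $\alpha_{a03}$ is invertible
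by thinness for the $3$-simplex on the vertices $a,0,1,3$.
\end{proof}

This completes the proof of Theorem~\ref{main}.

\end{document}
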